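# Optimal Berry–Esseen bounds for read-$k$ sums, with applications to vertex degree counts in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a sum of functions of independent random elements, where each summand is bounded by $B$ and each element enters at most $k$ summands. We show that the standardized sum is within $C_kB/\sqrt{\operatorname{Var}Y}$ of the normal in the Kolmogorov metric. This determines, up to absolute constants, the error in the normal approximation of the number of vertices of a given degree in every random graph with independent edges. In particular, the bound of Goldstein (2013) for the Erdős–Rényi graph extends to all degrees and all edge probabilities. We also prove his general coupling theorem under weaker hypotheses, with an explicit constant.

## 1. Introduction

We prove a Berry–Esseen theorem for a class of sums in which every pair of summands may be dependent, and apply it to degree counts in random graphs. For a random variable $Y$ with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, write
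$$\delta(Y)=\sup_{z\in\mathbb R}\big|P\big((Y-\mu)/\sigma\le z\big)-\Phi(z)\big|,$$
where $\Phi$ is the standard normal distribution function.

Goldstein (2013) used the induction of Bolthausen (1984) to bound $\delta(Y)$ by means of an unbounded size bias coupling. For the number of vertices of degree $d$ in the Erdős–Rényi graph $G(n,p)$ he obtained a bound of order $1/\sigma$, with a constant depending on $d$ and on an upper bound for $np$. We show that the constant can be taken absolute, and that the edge probabilities need not be equal. Besides independence, the only property of the graph that we use is that an edge has two endpoints.

Let $\xi_1,\dots,\xi_m$ be independent random elements. Let $S_1,\dots,S_n$ be subsets of $[m]=\{1,\dots,m\}$ such that no index lies in more than $k$ of them. If $X_j$ is a real measurable function of $(\xi_s)_{s\in S_j}$ for each $j$, we call $Y=X_1+\dots+X_n$ a *read-$k$ sum*. The terminology follows Gavinsky, Lovett, Saks and Srinivasan (2015), who proved a Chernoff bound for such sums. Our main result is the following.

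**Theorem 1.1.** *For every $k\ge1$ there is a constant $C_k$ such that every read-$k$ sum $Y$ with $|X_j|\le B$ for all $j$ and with variance $\sigma^2>0$ satisfies*
$$\delta(Y)\le C_kB/\sigma .$$

When all the sets $S_j$ have at most $L$ elements, the summands are locally dependent, and the theorem of Rinott (1994) gives a bound of order $nk^2L^2B^3/\sigma^3$. For degree counts $L=n-1$, and that bound says nothing. Theorem 1.1 involves neither $L$ nor $n$. Thus, for fixed $k$ and $B$, asymptotic normality holds whenever the variance diverges, however slowly. We know of no earlier central limit theorem for general read-$k$ sums.

The order $1/\sigma$ is attained by all integer valued sums with $\sigma\ge1$; see Section 2. Boundedness cannot be relaxed even to uniformly bounded exponential moments. Indeed, let $S$ be a sum of $m$ independent symmetric signs, and add the summand $X_0=-S\,\mathbf 1(|S|\le\frac14\log m)$. Then $Ee^{|X_0|}\to1$, and the read-2 sum $S+X_0$ has variance asymptotic to $m$, but it has an atom of order $m^{-1/2}\log m$. We do not determine the best dependence on $k$. Our constant grows exponentially, while repeating each of many independent signs $k$ times shows that it must grow at least linearly.

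The proof has three steps. First we reveal the $\xi_s$ one at a time and show that the conditional variance of $Y$ fluctuates by only $O(\sigma)$. This is the main new estimate. Next, a Lindeberg argument of the type used for martingales by Bolthausen (1982) compares characteristic functions, though not accurately enough to give the theorem. Finally, after deleting boundedly many summands and conditioning, we split $Y$ into three independent read-$k$ sums. One supplies the comparison, and the other two supply smoothing. Their smoothing effect is controlled by the very quantity being estimated, which leads to a recursion like those of Bolthausen (1984) and Goldstein (2013). The idea that a convolution can turn a weak approximation into a Kolmogorov bound also underlies the inequality of Mattner (2024).

Theorem 1.1 requires no coupling, but it does require a product space, which Theorem 1.1 of Goldstein (2013) does not. Our second result strengthens that theorem in its own generality. Following Chen and Röllin (2010), call $(W,W',G)$ a *Stein coupling* if, with $D=W'-W$, we have $E|GD|<\infty$ and
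$$E[Wf(W)]=E[G(f(W')-f(W))]$$
for all bounded Lipschitz functions $f$.

**Theorem 1.2.** *Let $W_\theta$, $\theta\in\Theta$, be random variables with mean zero and variance one, let $r_\theta>0$, and let $c\ge1$. Suppose that whenever $r=r_\theta>c$, the variable $W=W_\theta$ belongs to a Stein coupling $(W,W',G)$. Suppose also that on the same space there are a variable $V$, a $\sigma$-algebra $\mathcal F$, events $F\subset F'$ with $F'\in\mathcal F$, and nonnegative $\mathcal F$-measurable variables $\bar G,\bar D,\bar B$ such that:*

1. *On $F$ we have $|G|\le\bar G$, $|D|\le\bar D$ and $|W-V|\le\bar B$.*

2. *At almost every point of $F'$, the conditional law of $V$ given $\mathcal F$ is the law of $a+bW_\psi$ for some $a\in\mathbb R$, $b\ge1/c$ and $\psi\in\Theta$ with $r_\psi\ge r/c$.*

3. *With $\kappa(x)=\min(x,rx^2)$,*
$$E|1-E(GD\mid W)|+E\big[\bar G\big(\bar D^2+\kappa(\bar D)\bar B\big)\mathbf 1_{F'}\big]+E\big[|G|\kappa(|D|)(1-\mathbf 1_F)\big]\le c/r .$$

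*Then $\delta(W_\theta)\le36c^2/r_\theta$ for all $\theta\in\Theta$.*

To recover Theorem 1.1 of Goldstein (2013), index by $(n,\theta)$ and take, in the notation there, $F=F'=F_{n,\theta}$ and
$$G=\bar G=\frac\mu\sigma,\quad W'=\frac{Y_n^s-\mu}\sigma,\quad V=\frac{V_n-\mu}\sigma,\quad\bar D=\frac{K_n}\sigma,\quad\bar B=\frac{B_n}\sigma .$$
As $\kappa(x)\le rx^2$, his hypotheses imply ours for large $c$. Neither his Condition 6 nor the factor $|W|$ in his Condition 2 is needed. As also $\kappa(x)\le x$, his condition on the third order moment $E[K_n^2B_n]$ may be replaced by boundedness of $r\mu E[K_nB_n]/\sigma^3$. So second moments suffice, as they do in the Wasserstein metric.

In the same way, taking $F=F_{\theta,1}\cap F_{\theta,2}$ and $F'=F_{\theta,2}$ recovers the extension to Stein couplings in Theorem 1.1 of Chen, Goldstein and Röllin (2020). Their conditions on $E[(1+|W|)|G|D^2]$ and on the upper bound for $r_\psi/r_\theta$ are not needed.

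Section 2 treats degree counts. Theorems 1.1 and 1.2 are proved, independently of each other, in Sections 3 and 4.

## 2. Vertex degrees in random graphs with independent edges

Let $Y$ count the vertices of a fixed degree $d$ in $G(n,p)$. Barbour, Karoński and Ruciński (1989) proved asymptotic normality with an error bound in a smooth metric. In the Kolmogorov metric, Kordecki (1990) treated $d=0$. For $d\ge1$ and $\theta=(n-1)p\le b$, Theorem 2.1 of Goldstein (2013) gives
$$\delta(Y)\le C(d,b)\,(n\tau_\theta)^{-1/2},\qquad\tau_\theta=e^{-\theta}\theta^d/d!. \tag{1}$$

The Malliavin–Stein method was applied to the problem by Krokowski, Reichenbachs and Thäle (2017) and by Eichelsbacher, Rednoß, Thäle and Zheng (2023). The latter also take $d$ fixed and $np$ bounded. For $d\ge1$ they obtain the rate $(np)^{-d}p^{1/2}$, and note that for $d\ge2$ it does not cover the whole range of asymptotic normality. Hu (2025) gives a bound for degree counts under bond percolation on a finite graph.

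The next theorem determines the order of the error for all values of the parameters.

**Theorem 2.1.** *Consider a random graph on $[n]$ whose edges are present independently, with arbitrary probabilities. For arbitrary sets of integers $\mathcal D_1,\dots,\mathcal D_n$, let $Y$ be the number of vertices $v$ whose degree lies in $\mathcal D_v$. If $\sigma^2=\operatorname{Var}Y>0$, then, with the absolute constant $C_2$ of Theorem 1.1,*
$$\tfrac16\min(1,1/\sigma)\le\delta(Y)\le C_2/\sigma . \tag{2}$$
*If the graph is $G(n,p)$ and all $\mathcal D_v$ equal $\mathcal D$, then*
$$n\tau(1-\tau)\le\sigma^2\le2n\tau(1-\tau),\qquad\text{where }\tau=P(\operatorname{Bin}(n-1,p)\in\mathcal D). \tag{3}$$

*Proof.* The indicator $X_v$ that the degree of $v$ lies in $\mathcal D_v$ is a function of the edge indicators $\xi_{uv}$, $u\ne v$. Hence $Y$ is a read-2 sum, and Theorem 1.1 gives the upper bound in (2).

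The lower bound is the usual lattice argument; see Englund (1981). The distribution function of $(Y-\mu)/\sigma$ is constant on an interval $[-x,y)$ with $x,y\ge0$ and $x+y=1/\sigma$. By concavity of $\Phi$ on $[0,\infty)$,
$$2\delta(Y)\ge\Phi(y)-\Phi(-x)\ge\Phi(1/\sigma)-\tfrac12\ge\big(\Phi(1)-\tfrac12\big)\min(1,1/\sigma),$$
and $\Phi(1)-\frac12>\frac13$.

In the setting of (3), the variables $X_u$ and $X_v$ are independent given $\xi_{uv}$ and have the same conditional mean. Therefore $\operatorname{Cov}(X_u,X_v)=\operatorname{Var}E(X_v\mid\xi_{uv})\ge0$. By Bessel's inequality, the sum of these terms over $u\ne v$ is at most $\operatorname{Var}X_v=\tau(1-\tau)$. Summing over $v$ gives (3). ∎

Thus for $\mathcal D=\{d\}$ the error has exact order $\min\{1,(n\tau(1-\tau))^{-1/2}\}$, uniformly in $n$, $p$ and $d$. This contains (1), because $\tau_\theta\le1/e$ for $d\ge1$, and $\tau/\tau_\theta\to1$ uniformly over $\theta\in(0,b]$ as $n\to\infty$. It also covers $np\to\infty$ and degrees that grow with $n$. For example, when $p=1/2$ and $d=\lfloor n/2\rfloor$ the error has order $n^{-1/4}$.

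The same proof gives (3) for bond percolation on any regular graph, with $n-1$ replaced by the common degree. It also gives (2), with $C_k$ in place of $C_2$, for $k$-uniform hypergraphs with independent edges.

## 3. Proof of Theorem 1.1

By scaling we take $B=1$. Fix $k$, and call a read-$k$ sum *admissible* if all $|X_j|\le1$. In this section $C$ denotes a constant that depends only on $k$ and may change from line to line, and $\|\cdot\|$ is the $L^2$ norm. We realize the $\xi_s$ as the coordinates of a product space. A sum stays admissible when coordinates are reordered, summands are deleted, or some coordinates are frozen at fixed values.

Let $P_s$ be the operator that integrates out $\xi_s$. Write $E_s=P_{s+1}\cdots P_m$, $\operatorname{Var}_s$ and $\operatorname{Cov}_s$ for expectation, variance and covariance given $\mathcal F_s=\sigma(\xi_1,\dots,\xi_s)$. Put $\Delta_s=E_s-E_{s-1}=(1-P_s)E_s$. Then
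$$\operatorname{Cov}_s(F,F')=E_s\sum_{r>s}\Delta_rF\,\Delta_rF'. \tag{4}$$
We also use the orthogonal decomposition of Hoeffding (1948),
$$F=\sum_{A\subset[m]}F^A,\qquad F^A=\prod_{s\in A}(1-P_s)\prod_{s\notin A}P_s\,F .$$
Here $\Delta_sF=\sum_{\max A=s}F^A$, and $X_j^A=0$ unless $A\subset S_j$.

For an admissible sum $Y$ with variance $\sigma^2$, define
$$I_s=\{j:s\in S_j\},\quad U_s=\sum_{j\in I_s}X_j,\quad R_s=Y-U_s,\quad v_s=\operatorname{Var}_sY,\quad\eta_s=\Delta_sv_s .$$
We have $|U_s|\le k$. The variable $R_s$ does not depend on $\xi_s$, so $\Delta_sR_s=0$ and $\operatorname{Var}_sR_s=\operatorname{Var}_{s-1}R_s$. Together with the conditional variance formula, these facts give
$$|\Delta_sY|\le2k,\qquad|\sqrt{v_s}-\sqrt{v_{s-1}}|\le2k,\qquad v_s-v_{s-1}=\eta_s-E_{s-1}(\Delta_sY)^2. \tag{5}$$

The first lemma is a form of the standard $L^2$ bound for martingale paraproducts.

**Lemma 3.1.** *For every $j$, every bounded $F$, and every stopping time $\rho$ with values in $\{0,\dots,m,\infty\}$,*
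$$\sum_{s=1}^m\big\|\mathbf 1(\rho<s)\,\Delta_s\operatorname{Cov}_s(X_j,F)\big\|^2\le16\,E\sum_{r\in S_j,\ r>\rho}(\Delta_rF)^2 .$$

*Proof.* Let $X=X_j$ and $g=\sum_{r\in S_j}\mathbf 1(\rho<r)\Delta_rF$, so that the right side is $16\|g\|^2$. By (4), $\operatorname{Cov}_s(X,F)=\operatorname{Cov}_s(X,g)$ on the event $\{\rho<s\}\in\mathcal F_{s-1}$. We may therefore replace $F$ by $g$ and then drop the indicator.

With $x_s=E_sX$ and $g_s=E_sg$, we have $\operatorname{Cov}_s(X,g)=E_s(Xg)-x_sg_s$, and hence
$$\Delta_s\operatorname{Cov}_s(X,g)=\Delta_s(Xg)-\Delta_s(x_s\Delta_sg)-g_{s-1}\Delta_sX .$$
For each of the first two terms, the squared norms sum over $s$ to at most $\|g\|^2$. For the third, put $g^*_s=\max_{r\le s}g_r^2$, so that $g_0^*=0$. Summation by parts, (4) and Doob's inequality give
$$E\sum_sg^*_{s-1}(\Delta_sX)^2=E\sum_{r}(g^*_r-g^*_{r-1})\operatorname{Var}_rX\le Eg_m^*\le4\|g\|^2 .$$
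The triangle inequality yields the constant $(1+1+2)^2=16$. ∎

**Lemma 3.2.** *Every admissible sum satisfies $\sum_s\|\eta_s\|^2\le256k^5\sigma^2$.*

*Proof.* Let $q_j=\sum_{r\in S_j}(\Delta_rY)^2$. Let $\rho_j$ be the first $s\ge0$ with $E_sq_j>1$, or $\infty$ if there is none. By the maximal inequality and the read-$k$ property,
$$\sum_jP(\rho_j<\infty)\le\sum_jEq_j\le k\sigma^2. \tag{6}$$
Split $U_s=H_s+L_s$, where $H_s=\sum_{j\in I_s}\mathbf 1(\rho_j<s)X_j$. The indicators here are $\mathcal F_{s-1}$-measurable. Since
$$v_s=\operatorname{Var}_sR_s+\operatorname{Cov}_s(U_s,Y)+\operatorname{Cov}_s(U_s,R_s)$$
and $\Delta_s\operatorname{Var}_sR_s=0$, we have
$$\eta_s=\Delta_s\operatorname{Cov}_s(U_s+H_s,Y)-\Delta_s\operatorname{Cov}_s(U_s,H_s)+\Delta_s\operatorname{Cov}_s(L_s,R_s). \tag{7}$$

For the first two terms we use the Cauchy–Schwarz inequality with $|I_s|\le k$, then Lemma 3.1, then (6). This gives
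$$\sum_s\|\Delta_s\operatorname{Cov}_s(U_s+H_s,Y)\|^2\le4k\sum_j\sum_s\|\Delta_s\operatorname{Cov}_s(X_j,Y)\|^2\le64k^2\sigma^2 \tag{8}$$
and
$$\begin{aligned}\sum_s\|\Delta_s\operatorname{Cov}_s(U_s,H_s)\|^2&\le16k^2\sum_{j,l}E\sum_{r\in S_l,\ r>\rho_j}(\Delta_rX_j)^2\\&\le16k^3\sum_jP(\rho_j<\infty)\le16k^4\sigma^2 .\end{aligned} \tag{9}$$

The third term requires a combinatorial observation. Call $A\subset[m]$ *$s$-covered* if $A\cap\{s+1,\dots,m\}$ is a nonempty subset of some $S_l$ with $s\notin S_l$. Call $s$ a *pivot* of $A$ if, in addition, $s\in A$.

Every set $A$ has at most $k$ pivots. To see this, choose a witness $l(s)$ for each pivot $s$. If $s<s'$ are pivots, then $s'\in S_{l(s)}$ and $s'\notin S_{l(s')}$. So the witnesses are distinct, and all of them belong to $I_{\max A}$.

Let $Q'_sF$ be the sum of $F^A$ over the $s$-covered sets $A$, and let $Q_s=(1-P_s)Q'_s$. The operator $Q_s$ retains exactly the components that have $s$ as a pivot. Therefore
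$$\sum_s\|Q_sF\|^2\le k\|F\|^2. \tag{10}$$
The projection $Q'_s$ acts only on the coordinates after $s$. Hence it commutes with multiplication by $\mathcal F_s$-measurable variables and is self-adjoint under $E_s$. Likewise, $Q_s$ commutes with multiplication by $\mathcal F_{s-1}$-measurable variables.

Define the $\mathcal F_{s-1}$-measurable set $N_s$ and the variable $\tilde R_s$ by
$$N_s=\bigcup_{j\in I_s,\ \rho_j\ge s}S_j,\qquad\tilde R_s=\sum_{r>s}\mathbf 1(r\in N_s)\Delta_rR_s .$$
For $r>s$ we have $\Delta_rL_s=0$ on $\{r\notin N_s\}$, so (4) gives $\operatorname{Cov}_s(L_s,R_s)=E_s[L_s\tilde R_s]$. For $r>s$, every nonzero component of $\Delta_rR_s$ is indexed by an $s$-covered set not containing $s$. Thus $Q'_s\tilde R_s=\tilde R_s$, and $\tilde R_s$ does not depend on $\xi_s$. It follows that
$$\Delta_s\operatorname{Cov}_s(L_s,R_s)=E_s\big[((1-P_s)L_s)\,\tilde R_s\big]=E_s\big[(Q_sL_s)\tilde R_s\big]. \tag{11}$$
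Since $R_s=Y-U_s$, and $E_{s-1}q_j\le1$ when $\rho_j\ge s$,
$$E_s\tilde R_s^2=E_{s-1}\tilde R_s^2\le2\sum_{j\in I_s,\ \rho_j\ge s}E_{s-1}q_j+2E_{s-1}U_s^2\le4k^2. \tag{12}$$

Next, $Q_sR_s=0$, so
$$Q_sL_s=Q_s(Y-EY)-\sum_{j\in I_s}\mathbf 1(\rho_j<s)Q_sX_j .$$
By (10),
$$\sum_s\|\mathbf 1(\rho_j<s)Q_sX_j\|^2=\sum_{r=0}^{m}\sum_{s>r}\big\|Q_s\big(\mathbf 1(\rho_j=r)X_j\big)\big\|^2\le kP(\rho_j<\infty).$$
Using (10) again, together with (6), we get $\sum_s\|Q_sL_s\|^2\le2k\sigma^2+2k^3\sigma^2\le4k^3\sigma^2$. Now (11), (12) and the conditional Cauchy–Schwarz inequality yield
$$\sum_s\|\Delta_s\operatorname{Cov}_s(L_s,R_s)\|^2\le16k^5\sigma^2. \tag{13}$$
The lemma follows from (7), (8), (9), (13) and the triangle inequality. ∎

For $\Lambda\subset[m]$, write $v(Y,\Lambda)=\operatorname{Var}(Y\mid\xi_s,\,s\notin\Lambda)$.

**Lemma 3.3.** *Every admissible sum satisfies $\operatorname{Var}v(Y,\Lambda)\le C\,Ev(Y,\Lambda)$ for all $\Lambda\subset[m]$.*

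*Proof.* Reorder the coordinates so that $\Lambda=\{\ell+1,\dots,m\}$, and hence $v(Y,\Lambda)=v_\ell$. Append independent copies of $\xi_{\ell+1},\dots,\xi_m$ to the list of coordinates. Let $X_j'$ be $X_j$ evaluated with these copies in place of the originals. The sum $\hat Y=\sum_j(X_j-X'_j)/2$ is admissible. For $0\le s\le\ell$ we have $E_s\hat Y=0$ and $\operatorname{Var}_s\hat Y=E_sv_\ell/2$. Lemma 3.2, applied to $\hat Y$, therefore gives
$$\operatorname{Var}v_\ell=\sum_{s\le\ell}\|\Delta_sv_\ell\|^2\le C\operatorname{Var}\hat Y\le C\,Ev_\ell .\qquad∎$$

We interpolate between the characteristic function of $Y$ and that of the matching normal law by
$$M_s(t)=\exp\big(itE_sY-t^2v_s/2\big).$$
Thus $M_0(t)=e^{itEY-t^2\sigma^2/2}$ and $M_m(t)=e^{itY}$.

**Lemma 3.4.** *Let $Y$ be admissible, let $0\le\ell\le m$, and put $\bar v=Ev_\ell$. For $|t|\le1/k$,*
$$|EM_\ell(t)-M_0(t)|\le C|t|\Big(e^{-t^2\bar v/16}+\frac1{1+\bar v}\Big). \tag{14}$$
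*In particular, taking $\ell=m$,*
$$|Ee^{itY}-M_0(t)|\le C|t|. \tag{15}$$

*Proof.* Assume $t\ne0$. Fix $s$, and write $y=\Delta_sY$ and $b=v_s-v_{s-1}$, so that $M_s=M_{s-1}e^{ity-t^2b/2}$. By Taylor's theorem,
$$\Big|e^{ity-t^2b/2}-1-ity+\frac{t^2}2(y^2+b)\Big|\le|t|^3(|y|^3+|yb|)+t^4b^2\max(1,e^{-t^2b/2}).$$
We have $E_{s-1}y=0$, and (5) gives
$$E_{s-1}(y^2+b)=0,\qquad|y|\le2k,\qquad E_{s-1}b^2\le CE_{s-1}(y^2+\eta_s^2).$$
It also gives $v_s\ge v_{s-1}/2-4k^2$, whence
$$|M_{s-1}|\max(1,e^{-t^2b/2})=e^{-t^2\min(v_{s-1},v_s)/2}\le e^2e^{-t^2v_{s-1}/4}.$$
Put $\alpha_s=(\Delta_sY)^2+\eta_s^2$. Conditioning on $\mathcal F_{s-1}$ and summing over $s\le\ell$, we obtain
$$|EM_\ell-M_0|\le C|t|^3E\sum_{s\le\ell}e^{-t^2v_{s-1}/4}\alpha_s=C|t|^3\int_0^\infty\frac{t^2}4e^{-t^2u/4}\beta(u)\,du, \tag{16}$$
where $\beta(u)=E\sum_{s\le\ell}\alpha_s\mathbf 1(v_{s-1}\le u)$.

Let $\rho$ be the first $r\ge0$ with $v_r\le u$. Lemma 3.2, applied with $\xi_1,\dots,\xi_r$ frozen, shows that $E_r\sum_{s>r}\alpha_s\le Cv_r$. Consequently
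$$\beta(u)\le E\Big[\mathbf 1(\rho<\ell)\sum_{s>\rho}\alpha_s\Big]\le Cu\,P(\rho<\ell).$$
For $r\le\ell$ we have $v_r\ge E_rv_\ell$. So if $0<u\le\bar v/2$, the martingale maximal inequality and Lemma 3.3 give
$$P(\rho<\ell)\le P\Big(\max_{r\le\ell}|E_rv_\ell-\bar v|\ge\bar v/2\Big)\le\min(1,C/\bar v).$$
This range of $u$ contributes at most $C|t|/(1+\bar v)$ to (16). For $u>\bar v/2$, use $\beta(u)\le Cu$ and $e^{-t^2u/4}\le e^{-t^2\bar v/16}e^{-t^2u/8}$. That range contributes at most $C|t|e^{-t^2\bar v/16}$. ∎

The last lemma provides the splitting into three parts. Set $\varepsilon=1/(16k3^k)$.

**Lemma 3.5.** *Let $Y$ be admissible with $\sigma^2\ge4k^2/\varepsilon$. There are a set $J\subset[n]$ with $|J|\le k/\varepsilon$ and disjoint sets $\Lambda_1,\Lambda_2,\Lambda_3\subset[m]$ such that no $S_j$ with $j\notin J$ meets more than one $\Lambda_a$, and*
$$Ev(Y,\Lambda_a)\ge3^{-k}\sigma^2/2\qquad\text{for }a=1,2,3 .$$

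*Proof.* Let $w$ be the probability measure on $[m]$ given by $w(\{s\})=\|\Delta_sY\|^2/\sigma^2$. By (5), its atoms are at most $\varepsilon$. For every $\Lambda$,
$$Ev(Y,\Lambda)=\sum_{A\cap\Lambda\ne\emptyset}\|Y^A\|^2\ge\sum_{\max A\in\Lambda}\|Y^A\|^2=\sigma^2w(\Lambda). \tag{17}$$
Let $J=\{j:w(S_j)>\varepsilon\}$. As $\sum_jw(S_j)\le k$, we have $|J|\le k/\varepsilon$.

Give each $s\in[m]$ exactly $k$ labels: the elements of $I_s\setminus J$, together with as many labels private to $s$ as are needed. The indices carrying any one label have total weight at most $\varepsilon$. Color the labels independently and uniformly with $1,2,3$. Let $\Lambda_a$ be the set of indices all of whose labels have color $a$. These sets are disjoint, and for $j\notin J$ the set $S_j$ can meet $\Lambda_a$ only if $j$ has color $a$.

We have $Ew(\Lambda_a)=3^{-k}$. The events $\{s\in\Lambda_a\}$ and $\{s'\in\Lambda_a\}$ are independent unless $s$ and $s'$ share a label. Hence $\operatorname{Var}w(\Lambda_a)\le3^{-k}k\varepsilon=9^{-k}/16$, and Chebyshev's inequality gives $P(w(\Lambda_a)<3^{-k}/2)\le1/4$. Some coloring therefore has $w(\Lambda_a)\ge3^{-k}/2$ for all three values of $a$, and (17) completes the proof. ∎

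*Proof of Theorem 1.1.* Fix $n$. Let $\Gamma$ be the supremum of $\sqrt{\operatorname{Var}Y}\,\delta(Y)$ over all nonconstant admissible sums with at most $n$ summands. Clearly $\Gamma\le n$. We bound $\Gamma$ in terms of $k$ alone.

Let $Y$ be such a sum, and suppose that $\sigma\ge\sigma_0$, where $\sigma_0\ge1$ is sufficiently large in terms of $k$. Apply Lemma 3.5 and put $\bar Y=\sum_{j\notin J}X_j$. Since $|Y-\bar Y|\le k/\varepsilon$, passing from $Y$ to $\bar Y$ changes the mean, the standard deviation and each seminorm $(Ev(\,\cdot\,,\Lambda_a))^{1/2}$ by at most $k/\varepsilon$. Hence
$$\operatorname{Var}\bar Y\ge\sigma^2/4,\qquad Ev(\bar Y,\Lambda_a)\ge3^{-k}\sigma^2/4,\qquad\delta(Y)\le\delta(\bar Y)+C/\sigma. \tag{18}$$
The last inequality uses the elementary bound $\sup_z|\Phi(xz+y)-\Phi(z)|\le C(|x-1|+|y|)$ for $x\in[1/2,2]$.

Reorder the coordinates so that those outside $\Lambda_1\cup\Lambda_2\cup\Lambda_3$ are $\xi_1,\dots,\xi_\ell$, and let $M_s$ now refer to $\bar Y$. Write $\bar Y=Y_1+Y_2+Y_3$, where $Y_a$ collects the summands whose sets meet $\Lambda_a$. Summands whose sets meet none of the three are placed in $Y_1$. Given $\mathcal F_\ell$, the $Y_a$ are independent admissible sums with at most $n$ summands, and their variances are $\sigma_a^2=v(\bar Y,\Lambda_a)$. Put
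$$\phi_a(t)=E_\ell e^{itY_a},\qquad\gamma_a(t)=\exp(itE_\ell Y_a-t^2\sigma_a^2/2).$$
Then $Ee^{it\bar Y}=E[\phi_1\phi_2\phi_3]$ and $M_\ell=\gamma_1\gamma_2\gamma_3$.

Let $0<T\le1/k$. Applying (15) conditionally gives $|\phi_a-\gamma_a|\le C|t|$ for $|t|\le T$. Replacing one factor at a time, we obtain
$$\frac{|\phi_1\phi_2\phi_3-\gamma_1\gamma_2\gamma_3|}{|t|}\le C\big(|\phi_2\phi_3|+|\gamma_1\phi_3|+|\gamma_1\gamma_2|\big)\le C\sum_{a=1}^3\big(|\phi_a|^2+|\gamma_a|^2\big). \tag{19}$$

When $\sigma_a>0$, the definition of $\Gamma$ shows that the conditional law of $Y_a$ gives mass at most $(1/T+2\Gamma)/\sigma_a$ to every interval of length $1/T$. With $Y_a'$ a conditionally independent copy of $Y_a$, it follows that
$$\int_{-T}^T|\phi_a|^2dt\le2\int_{\mathbb R}|\phi_a|^2e^{-t^2/(2T^2)}dt=2\sqrt{2\pi}\,T\,E_\ell e^{-T^2(Y_a-Y_a')^2/2}\le\frac{C(1+T\Gamma)}{\sigma_a}.$$
Also $\int_{-T}^T|\gamma_a|^2dt\le\sqrt\pi/\sigma_a$. We use these two bounds on the event $\{\sigma_a^2\ge E\sigma_a^2/2\}$, where $\sigma_a\ge\sigma/C$ by (18). The complement has probability at most $C/\sigma^2$, by Lemma 3.3, (18) and Chebyshev's inequality, and there we bound each integral by $2T\le2$. Thus (19) gives
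$$\int_{-T}^T\frac{|Ee^{it\bar Y}-EM_\ell(t)|}{|t|}\,dt\le\frac{C(1+T\Gamma)}\sigma. \tag{20}$$
Moreover $E\operatorname{Var}_\ell\bar Y\ge E\sigma_1^2\ge\sigma^2/C$, so (14) gives
$$\int_{-T}^T\frac{|EM_\ell(t)-M_0(t)|}{|t|}\,dt\le\frac C\sigma. \tag{21}$$

Esseen's smoothing inequality [Feller (1971), Section XVI.3] states that
$$\delta(\bar Y)\le\frac1\pi\int_{-T}^T\frac{|Ee^{it\bar Y}-M_0(t)|}{|t|}\,dt+\frac{24}{\pi T\sqrt{2\pi\operatorname{Var}\bar Y}} .$$
Combining it with (18), (20) and (21), we find a constant $C_*$, depending only on $k$, such that
$$\sigma\,\delta(Y)\le C_*(1/T+T\Gamma)\qquad\text{for all }0<T\le1/k .$$
We may take $C_*\ge\max(\sigma_0,k)$, and then this inequality also holds when $\sigma<\sigma_0$. Choose $T=1/(2C_*)$ and take the supremum over $Y$ to get $\Gamma\le2C_*^2+\Gamma/2$. Since $\Gamma$ is finite, $\Gamma\le4C_*^2$, whatever the value of $n$. ∎

## 4. Proof of Theorem 1.2

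We follow the inductive scheme of Bolthausen (1984) and Goldstein (2013), but control the derivative of the Stein solution through its total variation. This rests on a monotonicity property that Shao and Zhang (2019) exploited for unbounded exchangeable pairs.

Fix $R>0$ and let $\Gamma=\sup_\theta\min(r_\theta,R)\,\delta(W_\theta)$, so that $\Gamma\le R$. Take $\theta$ with $r=r_\theta>c$. Put $\rho=\min(r,R)$ and $\lambda=12c^2/\rho$, and note that $\lambda\ge1/r$.

Let $f_z$ be the bounded solution of
$$f_z'(x)=xf_z(x)+\mathbf 1(x\le z)-\Phi(z).$$
By Lemma 2.3 of Chen, Goldstein and Shao (2011), each of $|f_z(x)|$, $|f'_z(x)|$ and $|xf_z(x)|$ is at most $1$, and $xf_z(x)$ is increasing. Hence there is a measure $\nu$ of mass at most $3$ such that $|f'_z(y)-f'_z(x)|\le\nu([x,y])$ for $x\le y$. The average $f(w)=\int_0^1f_z(w+\lambda u)\,du$ therefore satisfies
$$|f'(w+t)-f'(w)|\le\min(1,|t|/\lambda)\int\mathbf 1(|w-x|\le|t|+\lambda)\,\nu(dx). \tag{22}$$

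The quantity $f'(w)-wf(w)$ differs by at most $\lambda/2$ from $\int_0^1\mathbf 1(w+\lambda u\le z)\,du-\Phi(z)$. The integral lies between $\mathbf 1(w\le z-\lambda)$ and $\mathbf 1(w\le z)$. Consequently
$$\delta(W)\le\lambda+\sup_z|E[f'(W)-Wf(W)]|.$$
The coupling identity gives
$$E[f'(W)-Wf(W)]=E[(1-GD)f'(W)]-E\Big[G\int_0^D\big(f'(W+t)-f'(W)\big)dt\Big].$$
By (22) it follows that
$$\delta(W)\le\lambda+E|1-E(GD\mid W)|+3\sup_xE\big[|GD|\min(1,|D|/\lambda)\,\mathbf 1(|W-x|\le|D|+\lambda)\big]. \tag{23}$$

The complement of $F$ contributes at most $E[|G|\kappa(|D|)(1-\mathbf 1_F)]$ to the last expectation. By Condition 1, the event $F$ contributes at most
$$E\big[\bar G\bar D\min(1,\bar D/\lambda)\,P(|V-x|\le\bar B+\bar D+\lambda\mid\mathcal F)\,\mathbf 1_{F'}\big]. \tag{24}$$
For $\psi$ as in Condition 2 we have $\delta(W_\psi)\le c\Gamma/\rho$. So on $F'$ the conditional probability in (24) is at most $c(\bar B+\bar D+\lambda+2\Gamma/\rho)$, and (24) is at most
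$$c\,E\Big[\bar G\Big(\kappa(\bar D)\bar B+2\bar D^2+\frac{2\Gamma}{\lambda\rho}\bar D^2\Big)\mathbf 1_{F'}\Big].$$
Substituting into (23) and applying Condition 3 yields
$$\rho\,\delta(W)\le\lambda\rho+6c^2\Big(1+\frac\Gamma{\lambda\rho}\Big)=18c^2+\frac\Gamma2 .$$
The same bound is trivial when $r_\theta\le c$. Taking the supremum over $\theta$ gives $\Gamma\le36c^2$, and letting $R\to\infty$ completes the proof. ∎
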